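\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\def\dk{\partial K}
\def\dl{\partial L}
\def\oo{{\cal O}}
\def\kk{{\cal K}}
\def\lo{{\cal L}_0}
\def\TT{{\cal T}}
\def\pp{{\cal P}}
\def\ff{{\cal F}}
\def\fk{{\cal F}^{(K)}}
\def\fl{{\cal F}^{(L)}}
\def\trapk{{\rm Trap}(\Omega_K)}
\def\trapl{{\rm Trap}(\Omega_L)}
\def\pr{{\rm pr}}
\def\la{\langle}
\def\ra{\rangle}
\def\endofproof{\ \rule{6pt}{6pt}}
\def\spp{\medskip\noindent}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\begin{center}
{\Large\sc A short proof of the conjugacy theorem\\[3pt] for travelling times}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\sc Abstract.}

\medskip

{\footnotesize
\noindent
Noakes and Stoyanov showed that two generic obstacles in $\R^n$ with almost the same travelling times have conjugate generalised geodesic flows off their trapped sets. We give a short proof. Its main step is one application of Sard's theorem, to the zero set of the difference of two length functions of broken paths. This step treats reflecting, tangent and gliding rays alike and needs no genericity. It also shows that the two flows agree outside a ball as soon as one obstacle is generic and its travelling times are almost everywhere among those of the other.
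\par}

\section{Introduction}\label{sec1}

Let $n\geq 2$. By an {\it obstacle} we mean a compact domain $K\subset\R^n$ with $C^\infty$ boundary, possibly with several components, whose exterior $\Omega_K=\overline{\R^n\setminus K}$ is connected. Its convex hull is written $\widehat K$. All obstacles below lie in a fixed open ball $\oo$, centred at $0$, with boundary $S_0$. A generalised geodesic $\gamma$ in $\Omega_K$ (see \cite{MS1}, \cite{MS2}, or \S 24.3 in \cite{H}) running from $x\in S_0$ to $y\in S_0$ is called an {\it $(x,y)$-geodesic}, and $t_\gamma$ is its length.

\begin{definition}
For $x,y\in S_0$, the set of {\em travelling times} $\TT_K(x,y)$ consists of the lengths of all $(x,y)$-geodesics in $\Omega_K$. Obstacles $K$ and $L$ have {\em almost the same travelling times} if $\TT_K(x,y)=\TT_L(x,y)$ outside a Lebesgue null subset of $S_0\times S_0$.\endofproof
\end{definition}

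These data do not say which ray produced a given time, or in which direction it started. Noakes and Stoyanov \cite{NS} showed that, for generic obstacles, they nevertheless determine the non-trapped part of the flow up to conjugacy. Their theorem follows an earlier one of Stoyanov \cite{St2} on sojourn times. It was carried over to Riemannian surfaces in \cite{GNS}, and it is the starting point of uniqueness results such as \cite{NS2} and \cite{St3}. The purpose of this note is to simplify its proof. We use the setting of \cite{NS}, which we now recall.

Identify covectors with vectors. The space $\dot T_b^*(\Omega_K)$ consists of the pairs $(z,\zeta)$ with $z\in\Omega_K$ and $\zeta\neq 0$, where for $z\in\dk$ the vector $\zeta$ is identified with its mirror image in $T_z\dk$. The condition $\|\zeta\|=1$ defines $S_b^*(\Omega_K)$, and $\pr_1(z,\zeta)=z$. An obstacle $K$ belongs to the class $\kk$ if, whenever the curvature of $\dk$ vanishes to infinite order at a point in some tangent direction, $\dk$ is convex (has normal curvature $\geq 0$) at all nearby points in all nearby tangent directions. For such $K$ the generalised geodesics define a continuous flow $\fk_t$ on $\dot T_b^*(\Omega_K)$, by \cite{MS2}. We normalise it so that free motion is $(z,\zeta)\mapsto(z+t\zeta,\zeta)$.\footnote{The other usual normalisations multiply time by a function of $\|\zeta\|$. The conjugacy constructed below preserves $\|\zeta\|$, so it serves for all of them.} The set $\trapk$ consists of the points whose forward or backward trajectory is bounded. We write
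$$X_K=\dot T_b^*(\Omega_K)\setminus\trapk .$$

Let $S^*_+(S_0)$ be the set of unit vectors at points of $S_0$ that point strictly into $\oo$. If the ray issued from $\sigma\in S^*_+(S_0)$ returns to $S_0$, let $\pp_K(\sigma)$ be its position and velocity on return. A ray is {\it simply reflecting} if it is nowhere tangent to $\dk$. A simply reflecting ray issued from $(x,u_0)$ is {\it regular} if it returns to $S_0$ and $u\mapsto\pr_1\pp_K(x,u)$ has rank $n-1$ at $u_0$. The generic class $\lo$ consists of those $K\in\kk$ for which $\dk$ has no flat open part and almost every $\sigma\in S^*_+(S_0)$ whose ray meets $\dk$ generates a regular simply reflecting ray.\footnote{Imposing this only on rays that return to $S_0$ gives the same class, because the others form a null set (Proposition 2.3 in \cite{St1}).}

The main theorem of \cite{NS} reads as follows.

\begin{theorem}\label{thm1}
Let $K,L\in\lo$. If $K$ and $L$ have almost the same travelling times, then there is a homeomorphism $\Phi:X_K\longrightarrow X_L$ with these properties:
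\begin{enumerate}
\item[{\rm (a)}] $\fl_t\circ\Phi=\Phi\circ\fk_t$ for all $t\in\R$;
\item[{\rm (b)}] $\Phi$ carries $S_b^*(\Omega_K)\setminus\trapk$ onto $S_b^*(\Omega_L)\setminus\trapl$;
\item[{\rm (c)}] $\widehat K=\widehat L$, the parts of $X_K$ and $X_L$ over $\R^n\setminus\widehat K$ coincide, and $\Phi$ is the identity there;
\item[{\rm (d)}] $\Phi$ is smooth and symplectic on an open dense subset of $X_K$.
\end{enumerate}
Conversely, suppose that a homeomorphism $\Phi$ from $S_b^*(\Omega_K)\setminus\trapk$ onto $S_b^*(\Omega_L)\setminus\trapl$ satisfies {\rm (a)} and fixes every point of its domain lying over $\R^n\setminus\widehat K$. Then $\TT_K(x,y)=\TT_L(x,y)$ for all $x,y\in S_0$.
\end{theorem}

The proofs in \cite{NS} and \cite{GNS} follow a common plan. One discards the pairs $(x,y)$ joined by a tangent or non-regular ray. This is delicate because the flow is not smooth there; Sard type theorems for it are the subject of \cite{St1}. A transversality argument then shows that the remaining rays generically have distinct lengths. Rays of both obstacles are continued to smooth families depending on $(x,y)$, and a compactness argument matches the families. Only then are the travelling times differentiated.

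Here all these steps are replaced by Lemma \ref{lem3}. We leave the reflection points as free variables and never solve for them. Every ray, gliding rays included, is then a critical point of one of countably many smooth functions. If two rays have the same ends and the same length but different end directions, their ends form a critical value of a smooth map, and Sard's theorem finishes the argument.

The ingredients are classical. Lemma \ref{lem2} is Fermat's principle with the first variation formula, which is also used in \cite{NS}. Our length functions are generating families in the sense of \cite{AGV}, and the use of Sard's theorem is modelled on the usual proof of parametric transversality. A difference of two travelling times, taken along smooth families of regular rays, already occurs in the Appendix of \cite{NS}. The passage to the limit in Theorem \ref{thm2} follows \cite{NS}, and formula (\ref{eq:phi}) for $\Phi$ is the standard one (see \cite{St2}, \cite{GNS}). Beyond elementary differential geometry, we quote only Sard's theorem \cite{Sa} and two basic results of Melrose and Sj\"ostrand: the continuity of the flow, and the local form of a single generalised geodesic, stated in the Appendix.

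\section{Proof of Theorem \ref{thm1}}

Let $U$ be the set of all $(z,\zeta)$ with $z\notin\overline{\oo}$ and $\zeta\neq 0$. It is an open subset of the phase space of every obstacle. A ray that leaves $\oo$ continues along a half-line and never returns. Hence $\rho\in X_K$ if and only if $\fk_t(\rho)\in U$ for all large $|t|$. Likewise, an $(x,y)$-geodesic of positive length is non-trapped, points into $\oo$ at $x$, and points out of $\oo$ at $y$.

We shall deduce Theorem \ref{thm1} from the following statement. It strengthens Theorem 2 in \cite{NS}, since only one obstacle is generic and only one inclusion is assumed.

\begin{theorem}\label{thm2}
Let $K\in\lo$ and $L\in\kk$, and suppose that $\TT_K(x,y)\subset\TT_L(x,y)$ for almost all $(x,y)\in S_0\times S_0$. If $\rho\in U$, $t\in\R$, and one of the points $\fk_t(\rho)$, $\fl_t(\rho)$ lies in $U$, then $\fk_t(\rho)=\fl_t(\rho)$.
\end{theorem}

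In the lemmas, geodesics have unit speed. The first lemma is the standard description of a generalised geodesic; the Appendix derives it from the local theory in \cite{MS1}.

\begin{lemma}\label{lem1}
For $K\in\kk$, every $(x,y)$-geodesic in $\Omega_K$ is a concatenation of finitely many straight segments and geodesic arcs of $\dk$. The junctions lie on $\dk$, and at each of them the jump of the velocity is normal to $\dk$ (possibly zero).
\end{lemma}

A {\it length function} of $K$ is a function of the form
$$\ell(x,y,z)=\sum_{i=0}^k d_i(z_i,z_{i+1}),\qquad z=(z_1,\ldots,z_k)\in(\dk)^k,$$
where $k\geq 0$, $z_0=x\in S_0$ and $z_{k+1}=y\in S_0$. Here $d_0$ and $d_k$ are the Euclidean distance, and every other $d_i$ is either the Euclidean distance or the Riemannian distance of $\dk$. The domain of $\ell$ is the open set where consecutive points are distinct and each Riemannian term is less than the injectivity radius of $\dk$. On this set $\ell$ is $C^\infty$. An obstacle has only countably many length functions.

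\begin{lemma}\label{lem2}
Let $K\in\kk$, and let $\gamma$ be an $(x,y)$-geodesic in $\Omega_K$ with $t_\gamma>0$, initial velocity $u$ and final velocity $v$. Then there are a length function $\ell$ of $K$ and a point $(x,y,z)$ of its domain at which
\begin{equation}\label{eq:var}
\ell=t_\gamma,\qquad d\ell(a,b,c)=\la v,b\ra-\la u,a\ra
\end{equation}
for all $a\in T_xS_0$, $b\in T_yS_0$ and $c\in T_z(\dk)^k$.
\end{lemma}

\noindent
{\bf Proof:} Cut $\gamma$ as in Lemma \ref{lem1}, and subdivide the boundary arcs until each is shorter than the injectivity radius. Let $z_1,\ldots,z_k$ be the cut points. Take $d_i$ Euclidean or Riemannian according as the piece from $z_i$ to $z_{i+1}$ is a segment or a boundary arc. Then $\ell(x,y,z)=t_\gamma$.

Let $u_i$ and $v_i$ be the initial and final velocities of that piece. For either kind of distance, the differential of $d_i$ at $(z_i,z_{i+1})$ is $(c_i,c_{i+1})\mapsto\la v_i,c_{i+1}\ra-\la u_i,c_i\ra$. Summing, with $c_0=a$ and $c_{k+1}=b$, gives
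$$d\ell(a,b,c)=\la v,b\ra-\la u,a\ra+\sum_{i=1}^k\la v_{i-1}-u_i,c_i\ra .$$
In the last sum $v_{i-1}-u_i$ is normal to $\dk$ and $c_i$ is tangent, so every term is zero.\endofproof

\medskip

The next lemma is the heart of the proof. It assumes nothing about genericity or about the sets $\TT_K(x,y)$ and $\TT_L(x,y)$.

\begin{lemma}\label{lem3}
For any $K,L\in\kk$ there is a null set $N\subset S_0\times S_0$ with the following property. If $(x,y)\notin N$, and $\gamma$ and $\delta$ are $(x,y)$-geodesics in $\Omega_K$ and $\Omega_L$ respectively with $t_\gamma=t_\delta>0$, then $\gamma$ and $\delta$ have the same initial velocity and the same final velocity.
\end{lemma}

\noindent
{\bf Proof:} For length functions $\ell$ of $K$ and $\ell'$ of $L$, put
$$G(x,y,z,w)=\ell(x,y,z)-\ell'(x,y,w),\qquad Z=\{G=0,\ dG\neq 0\}.$$
The set $Z$ is a $C^\infty$ hypersurface, possibly empty, in the domain of $G$. By Sard's theorem, the critical values of the projection
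$$\pi:Z\longrightarrow S_0\times S_0,\qquad \pi(x,y,z,w)=(x,y),$$
form a null set. Let $N$ be the union of these sets over the countably many pairs $(\ell,\ell')$.

Take $(x,y)\notin N$, and let $\gamma$ and $\delta$ be as in the statement, with end velocities $u,v$ and $u',v'$. Lemma \ref{lem2} provides a pair $(\ell,\ell')$ and a point $p=(x,y,z,w)$ with $G(p)=0$ and
$$dG_p(a,b,c,c')=\lambda(a,b),\qquad\mbox{where}\quad \lambda(a,b)=\la v-v',b\ra-\la u-u',a\ra .$$
Suppose that $\lambda\neq 0$ on $T_xS_0\times T_yS_0$. Then $p\in Z$, and $d\pi$ maps $T_pZ=\ker dG_p$ into the hyperplane $\ker\lambda$. So $(x,y)$ is a critical value of $\pi$, contrary to its choice.

Thus $\lambda=0$. The unit vectors $u$ and $u'$ therefore have the same component tangent to $S_0$. Both point inwards, so $u=u'$. In the same way the outward unit vectors $v$ and $v'$ are equal.\endofproof

\bigskip

\noindent
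{\bf Proof of Theorem \ref{thm2}:} Call $\sigma\in S^*_+(S_0)$ {\it good} if its rays in $\Omega_K$ and $\Omega_L$ both return to $S_0$, at the same time, at the same point and with the same velocity. We first show that good points are dense.

Let $V\subset S^*_+(S_0)$ be open and non-empty. Since $K\in\lo$, and chords missing $K$ are regular, some $\sigma_0\in V$ generates a regular simply reflecting ray in $\Omega_K$. This ray has finitely many reflections, all transversal. By the implicit function theorem the map
$$E(x,u)=(x,\pr_1\pp_K(x,u))$$
is defined and smooth near $\sigma_0$, and regularity says that $dE$ is invertible at $\sigma_0$. So the image of a neighbourhood of $\sigma_0$ in $V$ contains a non-empty open subset of $S_0\times S_0$. We can therefore choose $\sigma\in V$ such that $(x,y)=E(\sigma)$ lies outside $N$ and satisfies $\TT_K(x,y)\subset\TT_L(x,y)$. The ray of $\sigma$ in $\Omega_K$ then has the same length as some $(x,y)$-geodesic in $\Omega_L$. By Lemma \ref{lem3}, $\sigma$ is good.

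Now let $\rho\in U$, and let $\ff$ be one of the two flows, with $\ff_t(\rho)\in U$. By homogeneity we may assume that $\rho$ has unit length. Replacing $(\rho,t)$ by $(\ff_t(\rho),-t)$ if necessary, we may also assume $t\geq 0$. If free motion from $\rho$ avoids $\oo$ up to time $t$, there is nothing to prove. Otherwise both flows take $\rho$ to the same $\sigma\in S^*_+(S_0)$ at the same time $s<t$. Put $T=t-s$ and choose good points $\sigma_j\to\sigma$. As $U$ is open, $\ff_T(\sigma_j)\in U$ for large $j$. The common return time of $\sigma_j$ is then less than $T$, so $\fk_T(\sigma_j)=\fl_T(\sigma_j)$. By continuity $\fk_T(\sigma)=\fl_T(\sigma)$, as required.\endofproof

\bigskip

\noindent
{\bf Proof of Theorem \ref{thm1}:} Assume that $K$ and $L$ have almost the same travelling times. For $\rho\in X_K$ define
\begin{equation}\label{eq:phi}
\Phi(\rho)=\fl_{-t}\circ\fk_t(\rho),\qquad\mbox{where $t$ is any time with }\fk_t(\rho)\in U .
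\end{equation}
If $s$ is another such time, Theorem \ref{thm2} gives $\fl_{t-s}(\fk_s(\rho))=\fk_t(\rho)$, so the choice of $t$ does not matter. In particular $\fl_t(\Phi(\rho))=\fk_t(\rho)\in U$ for all large $|t|$, and hence $\Phi(\rho)\in X_L$. A time that serves for $\rho$ serves for all nearby points, so $\Phi$ is continuous. The same formula with $K$ and $L$ exchanged gives a continuous inverse. Using the time $t-s$ for the point $\fk_s(\rho)$ gives (a). Both flows preserve $\|\zeta\|$, which gives (b).

To prove (c), let $z\notin\widehat K$. Some line through $z$ misses $K$. Take a segment $[p,q]$ of this line that contains $z$ and has both ends outside $\overline{\oo}$. By Theorem \ref{thm2}, a path of length $\|p-q\|$ joins $p$ to $q$ in $\Omega_L$. That path must be $[p,q]$, so $z\in\Omega_L$. Hence the interior of $L$ lies in $\widehat K$, and $\widehat L\subset\widehat K$. By symmetry $\widehat L=\widehat K$. If $\rho$ lies over $\R^n\setminus\widehat K$, then its forward or its backward half-line misses this convex set, so $\fk_t(\rho)=\fl_t(\rho)\in U$ for some $t$. Thus $\Phi(\rho)=\rho$ if $\rho\in X_K$, and $\Phi^{-1}(\rho)=\rho$ if $\rho\in X_L$. This proves (c).

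For (d), let $Y_K$ be the set of points of $X_K$ that do not lie over $\dk$ and whose rays are simply reflecting. It is open by the implicit function theorem. It is also dense in $X_K$. Indeed, a non-trapped ray either is a line missing $\oo$, or passes through $S^*_+(S_0)$ when given unit speed. In the second case it is a limit of non-trapped simply reflecting rays, because $K\in\lo$, and these lie over $\dk$ only at finitely many times. So $Y=Y_K\cap\Phi^{-1}(Y_L)$ is open and dense in $X_K$.

Near a point of $Y$, the map $\Phi$ is given by (\ref{eq:phi}) with $t$ fixed. Each factor involves finitely many transversal reflections and is therefore smooth. Let $\alpha=\la\zeta,dz\ra$ be the canonical form. A free flight of variable duration $s$ adds $\|\zeta\|^2\,ds+\frac{s}{2}\,d\|\zeta\|^2$ to $\alpha$, while a reflection does not change $\alpha$ on $\{z\in\dk\}$. The durations add up to the constant $t$, so $(\fk_t)^*\alpha=\alpha+\frac{t}{2}\,d\|\zeta\|^2$. The same holds for $L$ with $-t$ in place of $t$. Hence $\Phi^*\alpha=\alpha$ on $Y$, and (d) follows.

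Finally, let $\Phi$ be as in the converse. It fixes every point of its domain over $\R^n\setminus\oo$. We claim that $\Phi^{-1}$ fixes every unit vector $\sigma$ over $S_0$ that is non-trapped for $L$. Put $\rho=\Phi^{-1}(\sigma)$. Choose the sign of $t$ so that free motion from $\sigma$ for time $t$ avoids $\oo$, and take $|t|$ so large that $\fk_t(\rho)\in U$. Then
$$\fk_t(\rho)=\Phi(\fk_t(\rho))=\fl_t(\sigma)=\fk_t(\sigma),$$
so $\rho=\sigma$, as claimed. Now let $\sigma,\sigma'$ be unit vectors over $S_0$ and $t>0$. If $\fk_t(\sigma)=\sigma'$, both vectors are non-trapped for $K$, and applying $\Phi$ gives $\fl_t(\sigma)=\sigma'$. Applying $\Phi^{-1}$ gives the reverse implication. Therefore $\TT_K(x,y)=\TT_L(x,y)$ for all $x,y\in S_0$.\endofproof

\section{Appendix}

We recall two facts from \cite{MS1}; see also \S 24.3 in \cite{H}. Let $\gamma$ be a generalised geodesic in $\Omega_K$.

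\begin{enumerate}
\item[(i)] By definition, $\gamma$ is straight for a short time on both sides of a transversal reflection, and the mirror law holds there. At all other times $\dot\gamma$ is differentiable, and $\ddot\gamma=0$ unless $\gamma$ is tangent to $\dk$ in a direction of negative normal curvature.
\item[(ii)] Suppose that $\gamma$ is tangent to $\dk$ at time $t_0$, and that the curvature does not vanish to infinite order in the direction $\dot\gamma(t_0)$. Then, for small $\epsilon>0$, the restriction of $\gamma$ to each of $[t_0-\epsilon,t_0]$ and $[t_0,t_0+\epsilon]$ is a straight segment or a geodesic arc of $\dk$.
\end{enumerate}

\spp
{\bf Proof of Lemma \ref{lem1}:} The assertion about jumps of the velocity follows from (i), and a junction off $\dk$ joins two collinear segments and can be removed. By compactness, it remains to check that $\gamma$ is a segment or a boundary arc for a short time on each side of any $t_0$. This follows from (i) and (ii), except at a tangency of infinite order. We show that $\gamma$ is straight near such a tangency.

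Choose Euclidean coordinates $(z',z_n)$ in which $\gamma(t_0)=0$, $\dot\gamma(t_0)=(w_0,0)$, and $\Omega_K$ is locally $\{z_n\geq g(z')\}$ with $dg(0)=0$. Since $K\in\kk$, we have $D^2g(z')(w,w)\leq 0$ for $(z',w)$ near $(0,w_0)$. By continuity of the flow, the one-sided velocities of $\gamma$ stay near $(w_0,0)$ at times near $t_0$. At such times, therefore, $h=z_n-g(z')$ is convex along every straight piece of $\gamma$.

Suppose that a transversal reflection occurs at a time $t_1$ near $t_0$, say $t_1>t_0$. Let $t_2\in[t_0,t_1)$ be the last earlier time at which $\gamma$ meets $\dk$. On $[t_2,t_1]$ the function $h\circ\gamma$ is convex, vanishes at both ends and is positive in between, which is impossible. So there are no transversal reflections near $t_0$. Nor are there tangencies in directions of negative curvature, and (i) gives $\ddot\gamma=0$ near $t_0$.\endofproof

\end{document}
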